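\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\AK}{\mathbb A^{1,\mathrm{an}}_K}
\newcommand{\JP}{\mathcal J_P}
\newcommand{\KP}{\mathcal K_P}
\newcommand{\cO}{\mathcal O}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\lec}{\preccurlyeq}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{k^{\mathrm a}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\length}{length}

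\begin{document}

\title[A Short Proof of Trucco's Theorem]{A Short Proof of Trucco's Theorem on Julia Sets of Tame Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a complete and algebraically closed non-Archimedean field in which the elements algebraic over a discretely valued subfield are dense. Trucco showed that the nonclassical points in the Berkovich Julia set of a tame polynomial over $K$ form the grand orbits of finitely many repelling cycles. We give a short, self-contained proof. The balls along a nonclassical Julia orbit have radii bounded away from zero, so all of them meet a single discretely valued field, and this forces the orbit to be finite. The remaining orbits, which are not represented by balls, are excluded by pulling back a segment.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the iteration of polynomials over an algebraically closed field $K$, complete for a nontrivial non-Archimedean absolute value. We assume throughout that $K$ has a discretely valued subfield $k$ whose algebraic closure $\ka\subseteq K$ is dense in $K$. The main examples are $\mathbb C_p$ and the completed field of complex Puiseux series.

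Sullivan's theorem \cite{Sul} that a complex rational map has no wandering Fatou component fails over such fields. Components may wander while converging to a periodic orbit in the Berkovich line $\AK$, and Benedetto \cite{Ben02} found polynomials over $\mathbb C_p$ with wandering components that converge to no periodic orbit. His examples are wildly ramified. For \emph{tame} polynomials (Definition~\ref{def:tame}), which include all polynomials when the residue characteristic is zero, Trucco \cite[Theorem~A]{Tru14} determined the part of the Julia set $\JP\subseteq\AK$ that lies outside $K$. Our purpose is to give a simpler proof of his result.

\begin{introtheorem}[Trucco]\label{theo:main}
If $P\in K[z]$ is tame and has degree $d\ge2$, then
\[\JP\setminus K=\GO(\cO_1)\sqcup\cdots\sqcup\GO(\cO_m)\]
for some $m\ge0$ and some repelling periodic orbits $\cO_1,\dots,\cO_m\subseteq\AK\setminus K$. Here $\GO$ stands for the grand orbit.
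\end{introtheorem}

We also recover his sharper form of the statement, with its bound on $m$ (Theorem~\ref{theo:strong}). The proof has three steps, each about a point $x\in\JP\setminus K$.
\begin{enumerate}
\item The diameters of the iterates of $x$ are bounded below by some $\e>0$.
\item Suppose that these iterates are represented by balls. An error of size $\e$ does not move a point out of any of the balls, so all of them meet one finite extension of $k$. The distances between the balls then lie in a discrete group, and the compactness of $\JP$ makes the orbit finite.
\item Step (ii) applies to the nonclassical critical points in $\JP$. Their orbits therefore form a finite set, and a pullback argument shows that every $x$ lands in it.
\end{enumerate}

As in \cite{Tru14}, the theorem yields the following consequence.

\begin{introcorollary}[Trucco]\label{cor:main}
Each wandering Fatou component of a tame polynomial $P\in K[z]$ of degree $\ge2$ lies in the basin of a periodic orbit.
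\end{introcorollary}

Benedetto \cite[Theorem~B]{Ben05} had obtained the corresponding result for rational maps defined over a discretely valued field of residue characteristic zero, and the use of discreteness against wandering domains goes back to that work. Some hypothesis on $K$ is needed in Theorem~\ref{theo:main}, as the examples in \cite{Tru15} show.

The only earlier proof of Theorem~\ref{theo:main} known to us is the original one, which later work such as \cite{HNW,Nie} quotes. It begins with polynomials over $\ka$. For these, Trucco subdivides the convex hull of $\JP$ by \emph{geometric sequences}, defines an algebraic degree for Berkovich points, and follows this degree along the subdivision by means of Krasner's lemma. For a general $P$ he finds a recurrent critical point in the $\omega$-limit set of $x$, and treats the periodic and nonperiodic cases separately. The latter case requires a tame perturbation of $P$ with algebraic coefficients and matching local degrees.

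We keep two of his ideas. One is to approximate $P$ by a polynomial over $\ka$. The other is the first entry argument behind step (i), from \cite[Proposition~7.1 and Lemma~7.4]{Tru14}, which was itself inspired by complex dynamics \cite{QY}. (Such numbers refer to the arXiv version.) He states the estimate for the $\omega$-limit set of $x$; we prove it for the orbit itself, without any subdivision. Step (iii) is an argument in the style of Branner and Hubbard \cite{BH}; compare \cite{Kiwi} and \cite[Propositions~3.14 and~7.6]{Tru14}. The new ingredient is step (ii). It uses the approximating polynomial only to produce one point in each ball, and needs no information on its critical points or its Julia set. This removes the geometric sequences, the algebraic degree, Krasner's lemma and the analysis of recurrence. No result of \cite{Tru14} is used below. We do not treat the theorems of that paper on algebraic Julia sets.

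\subsection{Outline of the paper}

Sections~\ref{sec:back} and~\ref{sec:dyn} collect standard material. Steps (i), (ii) and (iii) occupy Sections~\ref{sec:diam}, \ref{sec:alg} and~\ref{sec:hyp}, and the last of these ends with the proofs of Theorem~\ref{theo:main} and Corollary~\ref{cor:main}. The field $k$ enters only in Section~\ref{sec:alg}.

\section{Background}\label{sec:back}

The facts recalled in the first two subsections can be found in \cite[Chapters~1, 2 and~9]{BR} and \cite[Chapters~3, 6 and~7]{Ben19}.

\subsection{The Berkovich affine line}

Write $B_r^+(a)=\{z\in K\mid |z-a|\le r\}$. The points of $\AK$ are the \emph{classical} points $a\in K$, the points $x_B$ associated to the balls $B=B_r^+(a)$ with $r>0$, and the \emph{type IV} points, given by nested sequences of balls with empty intersection. The point $x_B$ is of \emph{type II} if $r\in|K^\times|$ and of \emph{type III} otherwise. The radius extends to a function $\diam$ on $\AK$, which vanishes exactly on $K$.

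Inclusion of balls extends to a partial order $\lec$. If $x\lec y$ we say that $x$ lies \emph{below} $y$ and that $y$ lies \emph{above} $x$. Classical and type IV points are minimal. The points above $x$ form a totally ordered ray $[x,\infty[$, on which $\diam$ is an increasing homeomorphism onto $[\diam(x),+\infty[$. Thus two points lying above a common point are comparable. Any two points have a least upper bound $x\vee y$, and $\diam(a\vee b)=|a-b|$ for $a,b\in K$. For nonclassical $x\lec y$, the segment $[x,y]$ has \emph{hyperbolic length}
\[\dH(x,y)=\log\diam(y)-\log\diam(x).\]

For $x\prec w$, the \emph{direction at $w$} containing $x$ is $\{y\mid x\vee y\prec w\}$. Two incomparable points $x,y$ lie in different directions at $x\vee y$, and points in different directions at $w$ have least upper bound $w$. We use the weak topology, in which directions are open and connected and each set $\{y\mid y\lec w\}$ is compact. A type II point has infinitely many directions, and each of its neighborhoods contains all but finitely many of them.

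\subsection{The action of a polynomial}

Let $P(z)=\sum c_i(z-a)^i$ be nonconstant and let $B=B_r^+(a)$. Then
\begin{equation}\label{eq:ball}
P(B)=B_s^+(P(a)),\qquad s=\max_{i\ge1}|c_i|r^i.
\end{equation}
One sets $P(x_B)=x_{P(B)}$, and the \emph{local degree} $\deg_{x_B}(P)$ is the largest $i$ at which the maximum is attained. Both notions extend to all of $\AK$ by taking limits along rays, and they have the following properties.
\begin{itemize}
\item[(P1)] The map $P$ is continuous and preserves types. It sends $[x,\infty[$ onto $[P(x),\infty[$ by an increasing homeomorphism, the set of points below $x$ onto the set of points below $P(x)$, and each direction at $x$ onto a direction at $P(x)$.
\item[(P2)] Local degrees multiply under composition. The local degrees at the preimages of any point add up to $\deg(P)$.
\item[(P3)] The local degree is nondecreasing on $[x,\infty[$ and constant on $[x,x']$ for some $x'\succ x$. If $x\notin K$ and $I\subseteq[x,\infty[$ is an interval, then $\length(P(I))$ is the integral of the local degree over $I$ with respect to hyperbolic length.
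\end{itemize}

\subsection{The critical set}

A point $x\in\AK$ is \emph{critical} if $\deg_x(P)\ge2$. We write $\Crit(P)$ for the set of these points.

\begin{definition}\label{def:tame}
A polynomial $P$ of degree $d\ge2$ is \emph{tame} if $\Crit(P)$ is a finite tree. It is \emph{simple} if it has a nonclassical fixed point of local degree $d$.
\end{definition}

Simple polynomials are excluded from the definition of tameness in \cite{Tru14}, but we allow them. Tameness will be used only through the well-known Riemann--Hurwitz formula, whose proof we recall.

\begin{lemma}\label{lem:RH}
If $P$ is tame, then $\deg_x(P)-1$ is the number of zeros of $P'$ below $x$, counted with multiplicity, for every $x\in\AK$.
\end{lemma}
\begin{proof}
We have $P'\ne0$, since otherwise all of $K$ would be critical. Both numbers are then constant on some segment $[x,x']$ with $x'\succ x$. So we may assume that $x=x_B$ is of type II and that, for some $a\in B$, the local degree has a constant value $e$ on a neighborhood of $x$ in $[a,\infty[$. Choose affine coordinates in the source and in the target with $a=P(a)=0$ and $B=P(B)=B_1^+(0)$. By \eqref{eq:ball}, $P=\sum c_iz^i$ with $|c_e|=1$ and $|c_i|<1$ for $i\ne e$.

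Suppose that $|e|<1$. In the expansion of $P$ at any $b\in B$, the coefficient of $z-b$ has absolute value less than $1$, while that of $(z-b)^e$ has absolute value $1$. Hence the point associated to $B_r^+(b)$ is critical for all $r<1$ close to $1$. So $\Crit(P)$ has an edge in every direction at $x$, contrary to tameness. Therefore $|e|=1$. The reduction of $P'$ is then a nonzero multiple of $z^{e-1}$, and $P'$ has $e-1$ zeros in $B$.
\end{proof}

\subsection{Julia and Fatou sets}

From now on $P$ is a tame polynomial of degree $d\ge2$. Put $|w|=\diam(0\vee w)$ for $w\in\AK$, and fix $R>0$ so large that $|P(w)|\ge2|w|$ whenever $|w|\ge R$. Let $L_0$ be the point associated to $B_R^+(0)$. Note that $P(w)\lec L_0$ implies $w\prec L_0$.

The \emph{filled Julia set} $\KP$ consists of the points all of whose iterates lie below $L_0$. It is compact and totally invariant, and every point below a point of $\KP$ is in $\KP$. Any other point $w$ \emph{escapes}, that is, $|P^n(w)|\to+\infty$. The \emph{Julia set} is the compact set $\JP=\partial\KP$, and its complement is the \emph{Fatou set}. A nonclassical point $p$ of period $q$ is \emph{repelling} if $\deg_p(P^q)\ge2$. The \emph{basin} of a periodic orbit is the set of points whose iterates converge to it.

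\begin{lemma}\label{lem:julia}
The following statements hold.
\begin{enumerate}
\item $\JP$ is the set of maximal elements of $\KP$. In particular it is totally invariant, its points are pairwise incomparable, and each point of $\KP$ lies below one of them.
\item If $w$ escapes and $s\ge1$, then $P^s(w)$ does not lie below $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\prec y\in\KP$, the direction at $y$ containing $x$ is an open subset of $\KP$, so $x\notin\JP$. If $x$ is maximal in $\KP$, it is a limit of the escaping points in $]x,\infty[$, so $x\in\JP$. The rest of (i) follows from (P1) and the compactness of $\KP$. For (ii), $P^s(w)\lec w$ would give $P^{js}(w)\lec w$ for all $j\ge1$.
\end{proof}

\section{Dynamical Points}\label{sec:dyn}

Borrowing the terminology of \cite{Tru14}, we call the finitely many elements of $P^{-\ell}(L_0)$ the \emph{dynamical points of level $\ell$}. They all escape. If $x\in\JP$ then $P^\ell(x)\prec L_0$, so by (P1) there is exactly one point of level $\ell$ above $x$. We denote it by $L_\ell(x)$. By uniqueness,
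\begin{equation}\label{eq:shift}
P(L_{\ell+1}(x))=L_\ell(P(x)).
\end{equation}

\begin{lemma}\label{lem:levels}
Let $x,y\in\JP$.
\begin{enumerate}
\item The sequence $(L_\ell(x))$ decreases strictly to $x$. If $y\ne x$, then $y$ lies below only finitely many of its terms.
\item If some point lies below both $y$ and $L_\ell(x)$, then $L_\ell(x)=L_\ell(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $P^\ell(L_{\ell+1}(x))$ is a preimage of $L_0$, so it is strictly below $L_0$. Hence $L_{\ell+1}(x)\prec L_\ell(x)$. Any $w\succ x$ escapes, so for large $\ell$ it is not below $L_\ell(x)$, and then $L_\ell(x)\prec w$. This gives the convergence, and $w=x\vee y$ gives the second assertion. In (ii), the points $y$ and $L_\ell(x)$ are comparable and the latter escapes. Thus $L_\ell(x)$ is a point of level $\ell$ above $y$.
\end{proof}

\section{Diameters Along an Orbit}\label{sec:diam}

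The first step is to keep a nonclassical Julia orbit at a bounded distance from $L_0$.

\begin{proposition}\label{prop:diam}
Let $x\in\JP\setminus K$. Then
\[\dH(P^n(x),L_0)\le2^{d-1}\,\dH(x,L_0)\]
for all $n\ge0$. In particular, $\inf_n\diam(P^n(x))>0$.
\end{proposition}

The proof rests on a bound for the degree at a first entry time.

\begin{lemma}\label{lem:entry}
Let $x\in\JP$, $v\succ x$ and $j\ge0$. Suppose that no point $P^i(x)$ with $0\le i<j$ lies below $P^j(v)$. Then $v,P(v),\dots,P^j(v)$ are pairwise incomparable, and $\deg_v(P^j)\le2^{d-1}$.
\end{lemma}
\begin{proof}
Suppose that $P^i(v)$ and $P^{i+s}(v)$ are comparable, where $s\ge1$ and $i+s\le j$. Applying $P^{j-i-s}$, we see that $u=P^{j-s}(v)$ is comparable with $P^s(u)=P^j(v)$. Since $u$ escapes, Lemma~\ref{lem:julia}~(ii) gives $u\prec P^j(v)$. But $P^{j-s}(x)\prec u$, which contradicts the hypothesis.

Let $\mu_i$ be the number of zeros of $P'$ below $P^i(v)$, with multiplicity. No zero lies below two incomparable points, so $\sum_{i<j}\mu_i\le d-1$. By Lemma~\ref{lem:RH},
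\[\deg_v(P^j)=\prod_{i<j}(1+\mu_i)\le\prod_{i<j}2^{\mu_i}\le2^{d-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diam}]
Write $x_j=P^j(x)$, fix $n$, and put $I=\,]x_n,L_0]$. For $w\in I$, let $t(w)\le n$ be the least $j\ge0$ with $x_j\lec w$. The function $t$ is nonincreasing, so the sets $I_j=t^{-1}(j)$, for $0\le j\le n$, are intervals (possibly empty) that partition $I$. We have $I_j\subseteq\,]x_j,L_0]$, so $I_j$ is the image under $P^j$ of an interval
\[E_j\subseteq\,]x,L_j(x)]\subseteq\,]x,L_0].\]

By the definition of $t$, Lemma~\ref{lem:entry} applies to every $v\in E_j$. Its degree bound and (P3) give $\length(I_j)\le2^{d-1}\length(E_j)$. The lemma also shows that the intervals $E_j$ are pairwise disjoint: if $v\in E_i\cap E_j$ with $i<j$, then $P^i(v)$ and $P^j(v)$ would both belong to $I$ and so be comparable. Therefore
\[\dH(x_n,L_0)=\sum_{j=0}^n\length(I_j)\le2^{d-1}\sum_{j=0}^n\length(E_j)\le2^{d-1}\,\dH(x,L_0).\qedhere\]
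\end{proof}

\section{Approximation by Algebraic Elements}\label{sec:alg}

We now use the density of $\ka$ in $K$.

\begin{proposition}\label{prop:balls}
Every point of type II or III in $\JP$ has a finite forward orbit.
\end{proposition}
\begin{proof}
Let $x$ be such a point, and let $B_n\subseteq B_R^+(0)$ be the ball associated to $x_n=P^n(x)$. By Proposition~\ref{prop:diam}, there is $\e>0$ such that every $B_n$ has radius at least $\e$. Approximating the coefficients of $P$, choose $Q\in\ka[z]$ with $|P-Q|\le\e$ on $B_R^+(0)$. Since $P(B_n)=B_{n+1}$, the strong triangle inequality gives
\[Q(B_n)\subseteq B_{n+1}.\]
Choose $a_0\in B_0\cap\ka$, and let $F$ be the finite extension of $k$ generated by $a_0$ and the coefficients of $Q$. Then
\[a_n=Q^n(a_0)\in B_n\cap F\qquad\text{for all }n\ge0.\]
The group $|F^\times|$ is discrete, because it contains $|k^\times|$ with index at most $[F:k]$.

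Suppose that the orbit of $x$ is infinite. It then has an accumulation point $y$ in the compact set $\JP$. We choose orbit points $x_{n_i}\ne y$ recursively, starting with an arbitrary one. Given $x_{n_i}$, put $w_i=x_{n_i}\vee y$. The Julia points $x_{n_i}$ and $y$ are incomparable, so they lie in different directions at $w_i$. The direction containing $y$ is a neighborhood of $y$, and we take $x_{n_{i+1}}\ne y$ in it.

By construction $w_{i+1}\prec w_i$, and $a_{n_i}$ and $a_{n_{i+1}}$ lie in different directions at $w_i$. Hence
\[\diam(w_i)=|a_{n_i}-a_{n_{i+1}}|\in|F^\times|.\]
These numbers decrease strictly and are all at least $\e$, which is impossible in a discrete subgroup of $\mathbb R_{>0}$.
\end{proof}

\section{Orbits in the Hyperbolic Space}\label{sec:hyp}

\subsection{Landing on a critical orbit}

By Lemma~\ref{lem:RH}, each critical point in $\JP$ lies above a zero of $P'$. Two Julia points cannot lie above the same zero, so $\JP$ contains at most $d-1$ critical points, and none of them is of type IV. Proposition~\ref{prop:balls} now shows that
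\[Y=\{P^j(c)\mid j\ge0,\ c\in(\Crit(P)\cap\JP)\setminus K\}\]
is a finite, possibly empty, subset of $\JP\setminus K$. It satisfies $P(Y)\subseteq Y$.

\begin{proposition}\label{prop:land}
Every $x\in\JP\setminus K$ has an iterate in $Y$.
\end{proposition}

Fix such a point $x$ and write $x_n=P^n(x)$. We first choose a sufficiently deep level.

\begin{lemma}\label{lem:N}
Every large enough integer $N$ has the following properties.
\begin{enumerate}
\item If $\ell\ge N$, $n\ge0$ and $L_\ell(x_n)$ is critical, then $L_\ell(x_n)$ lies above a point of $Y$.
\item For each $y\in Y$, the only point of $P^{-1}(Y)$ below $L_N(y)$ is $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (ii) follows from Lemma~\ref{lem:levels}~(i), since $P^{-1}(Y)$ is a finite subset of $\JP$ containing $Y$.

A critical point $L_\ell(x_n)$ lies above one of the finitely many zeros $c$ of $P'$, so for (i) we may consider each $c$ separately. If $c$ escapes, then for large $\ell$ no point of level $\ell$ lies above it. Otherwise $c$ lies below a point $y\in\JP$, which is critical. By Lemma~\ref{lem:levels}~(ii), the relation $c\lec L_\ell(x_n)$ implies $L_\ell(x_n)=L_\ell(y)$. If $y\notin K$, then $y\in Y$, as required. If $y\in K$, then $\diam(L_\ell(y))\to0$. For large $\ell$ this diameter is less than $\inf_n\diam(x_n)$, which is positive by Proposition~\ref{prop:diam}, and then $L_\ell(x_n)\ne L_\ell(y)$ for every $n$.
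\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:land}]
Take $N$ as in Lemma~\ref{lem:N}. We first show that $L_N(x_n)$ lies above a point of $Y$ for all large $n$.

Let $n$ be an index for which this fails. By \eqref{eq:shift}, $P$ maps each of the points
\[L_{N+n}(x_0),\ L_{N+n-1}(x_1),\ \dots,\ L_N(x_n)\]
to the next. Since $P(Y)\subseteq Y$, none of them lies above a point of $Y$, so by Lemma~\ref{lem:N}~(i) none is critical. Hence $P^n$ has local degree one at $L_{N+n}(x)$. By (P3),
\[\dH(x,L_{N+n}(x))=\dH(x_n,L_N(x_n))\ge\dH(L_{N+1}(x_n),L_N(x_n)).\]
The right-hand side is bounded below by a positive constant independent of $n$, since there are finitely many points of levels $N$ and $N+1$. The left-hand side tends to $0$ as $n\to+\infty$, since $x\notin K$. So there are only finitely many such indices.

Thus there is $n_0$ such that, for each $n\ge n_0$, some $y_n\in Y$ lies below $L_N(x_n)$. Then $L_N(x_n)=L_N(y_n)$, and by Lemma~\ref{lem:N}~(ii) the point $y_n$ is the only element of $P^{-1}(Y)$ below $L_N(x_n)$. We prove by induction on $\ell\ge N$ that
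\[y_n\lec L_\ell(x_n)\qquad\text{for all }n\ge n_0.\]
Assume this for $\ell$. The image of $L_{\ell+1}(x_n)$ is $L_\ell(x_{n+1})$, which lies above $y_{n+1}$. By (P1), some preimage of $y_{n+1}$ lies below $L_{\ell+1}(x_n)$, and hence below $L_N(x_n)$. That preimage must be $y_n$, which completes the induction. Lemma~\ref{lem:levels}~(i) now gives $x_{n_0}=y_{n_0}\in Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:main}}

The following statement contains Theorem~\ref{theo:main}, as well as the refinement in \cite[Theorem~7.12]{Tru14}.

\begin{theorem}\label{theo:strong}
Let $P\in K[z]$ be tame of degree $d\ge2$. There are repelling periodic critical points $p_1,\dots,p_m$ of type II, with $0\le m\le d-1$, such that
\[\JP\setminus K=\GO(p_1)\sqcup\cdots\sqcup\GO(p_m).\]
If $P$ is not simple, then $m\le d-2$.
\end{theorem}
\begin{proof}
The set $\JP\setminus K$ is totally invariant. By Proposition~\ref{prop:land}, it is therefore the disjoint union of the grand orbits of the cycles contained in the finite set $Y$.

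Let $p\in Y$ have period $q$. If $\deg_p(P^q)=1$, then by (P3) the map $P^q$ preserves length on some segment $[p,v]$ with $v\succ p$. It then fixes $v$, although $v$ escapes. So each cycle in $Y$ is repelling and contains a critical point. Choosing one in each cycle gives $p_1,\dots,p_m$, with $m\le d-1$. Each $p_j$ is associated to a ball, of radius $r$ say. Formula \eqref{eq:ball} for the return map gives $r=|c|r^e$ with $c\in K^\times$ and $e\ge2$. As $K$ is algebraically closed, $r\in|K^\times|$, so $p_j$ is of type II.

Finally, suppose that $m=d-1$. Then $P'$ has $d-1$ zeros, each lying below a Julia point. Assume that there is only one point of level $\ell$, as is the case for $\ell=0$, and let $w_1,\dots,w_s$ be its preimages. They are pairwise incomparable by (P1), so each zero of $P'$ lies below exactly one of them. By (P2) and Lemma~\ref{lem:RH},
\[d=\sum_{i=1}^s\deg_{w_i}(P)=s+d-1,\]
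so $s=1$. Thus there is only one point of each level, and $\JP=\{p_1\}$ by Lemma~\ref{lem:levels}~(i). By total invariance, $p_1$ is a fixed point of local degree $d$, and $P$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:julia}, the Fatou set is the disjoint union of the set of escaping points and of the directions at the points of $\JP\setminus K$. These sets are open and connected, so they are the Fatou components. The first one is invariant. Hence a wandering component $U$ is a direction at a point of $\JP\setminus K$. By Theorem~\ref{theo:strong}, some $P^n(U)$ is a direction at a periodic point $p$ of type II, of period $q$ say. The sets $P^{n+jq}(U)$, for $j\ge0$, are distinct directions at $p$, so every neighborhood of $p$ contains all but finitely many of them. Therefore $U$ lies in the basin of the orbit of $p$.
\end{proof}

\end{document}
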